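\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Proximal causal inference for almost every smooth model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proximal causal inference recovers treatment effects from two proxies of an unmeasured confounder. Besides a causal diagram, it requires a completeness condition and the existence of a confounding bridge function. Completeness is commonly defended on the ground that it holds generically. We show that, by the same standard, bridge functions almost never exist in Sobolev or analytic models with a continuous confounder, and we develop a theory that does not need them. Outside a shy (Haar null) set of models, we establish that (i) the average treatment effect is identified, whatever the dimensions of the proxies and the confounder; (ii) a ridge estimator that uses no information about the confounder converges at an explicit rate; (iii) no estimator improves on this rate, up to logarithmic factors in analytic models; and (iv) the size of the error can be estimated from the data. In analytic models with a common radius of analyticity, the optimal rate is $n^{-1/2+o(1)}$ when both proxies have higher dimension than the confounder. It is $n^{-1/3+o(1)}$ or $n^{-1/4+o(1)}$ when one or both of these dimensions drop to that of the confounder, and it is subpolynomial when either is lower.
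\end{abstract}

\noindent{\bf keywords:} Bridge function, Completeness, Generic identification, Optimal rate, Proximal causal inference, Unmeasured confounding

\section{Introduction}

Covariates recorded in an observational study are usually imperfect measurements of the factors that drive treatment and outcome. Proximal causal inference builds this fact into the analysis. The analyst selects a treatment proxy $Z$ and an outcome proxy $W$ of an unmeasured confounder $U$, and uses the association between them to remove confounding bias \citep{kuroki,miao,cui}.

The method rests on three kinds of assumptions. The first is a set of conditional independences, which can be argued from subject matter knowledge. The second is completeness of the proxies for $U$. The third is the existence of a bridge function, that is, a solution to an integral equation of the first kind. \citet{miao} use an outcome bridge, while \citet{deaner} and \citet{cui} also use a treatment bridge. For categorical $U$, completeness of both proxies implies that both bridges exist. For continuous $U$, existence is a further restriction on the law of the data.

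A large literature studies estimation under this restriction. It includes the efficiency bound and doubly robust estimator of \citet{cui}, as well as sieve, kernel and adversarial methods \citep{deaner,mastouri,kallus,ghassami,bennett}. Recently, \citet{shen} replaced exact solutions by least squares solutions, whose existence is again assumed. Identification from three conditionally independent measurements \citep{hu} is a different route and needs additional exclusion restrictions.

To support completeness, \citet{cui} appeal to results showing that it fails only on a negligible set of laws \citep{chen,andrews}. It is natural to hold bridge functions to the same standard, and to ask what can be learned at a typical law compatible with the causal diagram. A related question, raised at the end of \citet{cui}, concerns the best rate of estimation when root-$n$ consistency is out of reach.

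In this paper, we answer these questions for smooth models with a continuous confounder. We place smoothness conditions on the mechanisms that generate the data, and we use the standard infinite-dimensional meaning of ``almost every'' \citep{christensen,hunt}. In almost every model, both proxies are complete and neither bridge function exists. Nevertheless, the average treatment effect is identified in almost every model, even if the proxies are scalar and $U$ is multivariate. We then give upper and lower bounds on the rate of estimation, each valid at almost every model. For analytic models with a common radius of analyticity, the optimal rate is determined by the dimensions $d,d_z,d_w$ of $U,Z,W$:
\begin{center}
\begin{tabular}{ll}
\hline
Dimensions & Optimal rate at almost every model\\
\hline
$\min(d_z,d_w)>d$ & $n^{-1/2+o(1)}$\\
$\min(d_z,d_w)=d<\max(d_z,d_w)$ & $n^{-1/3+o(1)}$\\
$d_z=d_w=d$ & $n^{-1/4+o(1)}$\\
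$\min(d_z,d_w)<d$ & tends to zero more slowly than any power of $n$\\
\hline
\end{tabular}
\end{center}
Thus the dimensions of the proxies govern precision but not identification. One spare coordinate in each proxy gives a nearly parametric rate, although the bridge equations have no solutions.

Several ingredients come from earlier work. The estimator is a version of the maximum moment restriction estimator of \citet{mastouri}, who analyze it assuming that a bridge exists. Using one bridge equation to control the error in the other is familiar from \citet{deaner}, \citet{kallus} and \citet{bennett}. Our random matrix bounds are standard in smoothed analysis \citep{sankar,burgisser}. The form of the lower bound follows the superefficiency theorem of \citet{lecam}, and \citet{fraysse} studied rates at almost every function for classical nonparametric estimators.

Section~\ref{sec:id} treats identification, and Section~\ref{sec:est} treats rates and inference. Section~\ref{sec:conn} relates the estimator to existing proximal estimators. Measured covariates are suppressed until Section~\ref{sec:cov}. Section~\ref{sec:disc} discusses limitations, and all proofs are in the Appendix.

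\section{Nonparametric proximal identification without bridge functions}\label{sec:id}

\subsection{Background}

We observe $n$ independent copies of $(Z,W,A,Y)$, where the treatment $A$ and the outcome $Y$ are binary. Bounded outcomes are covered in Remark~\ref{rem:bounded}. The target is $\psi=\psi_1-\psi_0$, where $\psi_a=\E[Y(a)]$.

\begin{assumption}[Latent exchangeability]\label{a:causal}
$Y=Y(A)$, and $Y(a)\perp A\mid U$ for $a=0,1$.
\end{assumption}

\begin{assumption}[Valid proxies]\label{a:proxy}
$W\perp A\mid U$ and $(W,Y)\perp Z\mid U,A$.
\end{assumption}

Both assumptions hold in the usual proximal diagram \citep[Figure~3]{cui}, in which $Z$ may affect $A$ and $W$ may affect $Y$. A proxy $V\in\{Z,W\}$ is \emph{complete} if, for each $a$ and each square-integrable $v$, the equality $\E[v(U)\mid V,A=a]=0$ implies $v(U)=0$ almost surely. Outcome and treatment bridge functions for level $a$ are solutions of
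\begin{align}
\E[h(W)\mid Z,A=a]&=\E[Y\mid Z,A=a],\label{eq:h}\\
\E[q(Z)\mid W,A=a]&=1/\Pr(A=a\mid W).\label{eq:q}
\end{align}
Under positivity, if $Z$ is complete and $h$ exists, then $\psi_a=\E[h(W)]$ \citep{miao}. If $W$ is complete and $q$ exists, then $\psi_a=\E[I(A=a)q(Z)Y]$ \citep{cui}.

\subsection{Bridge functions in smooth models}

Let $U,Z,W$ take values in spaces with reference probability measures $du,dz,dw$. Fix infinite orthonormal bases $(e_k)$, $(\phi_j)$, $(\chi_l)$ of the three $L^2$ spaces, each beginning with the constant $1$. A \emph{scale} for $(e_k)$ is a positive nonincreasing sequence $\lambda$ such that
\[
\lambda_1=1,\qquad \inf_k\lambda_{k+1}/\lambda_k>0,\qquad \sup_u\sum_k\lambda_k^2e_k(u)^2<\infty .
\]
Scales for the other bases are defined in the same way. Every scale is square summable. There are two main examples.
\begin{itemize}
\item \emph{Sobolev scale.} On the $d$-dimensional torus, take the trigonometric basis ordered by frequency and $\lambda_k=k^{-s/d}$, with $s>d/2$.
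\item \emph{Analytic scale.} On $[-1,1]^d$, take the normalized products of Legendre polynomials ordered by total degree and $\lambda_k=\exp(-\gamma\deg e_k)$. The number $\gamma>0$ determines the radius of analyticity.
\end{itemize}

Let $f_a(z,u)$ be the joint density of $(Z,A,U)$ at $(z,a,u)$, and let $g(w,u)$ be the density of $W$ given $U=u$. Put $m_a(w,u)=g(w,u)\E[Y\mid W=w,U=u,A=a]$. Under Assumption~\ref{a:proxy}, the density of all five variables is $f_am_a$ at $Y=1$ and $f_a(g-m_a)$ at $Y=0$.

Fix a scale $\alpha$ for $(\phi_j)$, a scale $\beta$ for $(\chi_l)$, and scales $\lambda,\kappa,\nu$ for $(e_k)$. We require $\nu_k/\kappa_k$ to be nondecreasing, so that the outcome mechanism is not assumed to be smoother in $u$ than the proxy mechanism. The leading case is $\lambda=\kappa=\nu$. Write
\[
f_a=\sum_{j,k}\alpha_j\lambda_kF_{a,jk}\,\phi_je_k,\qquad
g=\sum_{l,k}\beta_l\kappa_kG_{lk}\,\chi_le_k,\qquad
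m_a=\sum_{l,k}\beta_l\nu_kK_{a,lk}\,\chi_le_k .
\]
The parameter is $\theta=(F_0,F_1,G,K_0,K_1)$, and $\|\theta\|^2$ is the sum of squares of all its entries. By the Cauchy--Schwarz inequality, the series are absolutely bounded by a multiple of $\|\theta\|$.

Let $\mathcal A$ be the affine space of all $\theta$ with $\|\theta\|<\infty$ for which the densities integrate to one. This means that $F_{0,11}+F_{1,11}=1$ and that the first row of $G$ is $(1,0,0,\dots)$. Let $\Theta$ be the open convex subset of $\mathcal A$ on which $f_a$, $m_a$ and $g-m_a$ are bounded below by a positive constant. We write $P_\theta$ for the law of the sample.

\begin{assumption}[Smoothness and positivity]\label{a:smooth}
$\theta\in\Theta$.
\end{assumption}

A Borel set $S\subset\mathcal A$ is \emph{shy} if there is a random element $\Xi$ of the Hilbert space $\mathcal A-\mathcal A$ such that $\Pr(\theta^\circ+\Xi\in S)=0$ for every $\theta^\circ\in\mathcal A$. Countable unions of shy sets are shy, no nonempty open set is shy, and in finite dimensions the shy sets are the Lebesgue null sets \citep{christensen,hunt}. A property holds for \emph{almost every} $\theta\in\Theta$ if it holds outside a shy set.

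\begin{theorem}\label{thm:nobridge}
For almost every $\theta\in\Theta$, the following statements hold.
\begin{itemize}
\item[(1)] Both $Z$ and $W$ are complete.
\item[(2)] For $a=0,1$, neither Equation~\eqref{eq:h} nor Equation~\eqref{eq:q} has an integrable solution.
\end{itemize}
\end{theorem}

\begin{remark}
When $W$ is complete, the functions $\E[h(W)\mid U]$ are dense in $L^2$. Equation~\eqref{eq:h} can then be solved to any accuracy, so a least squares solution would be an exact solution. Hence the least squares solutions used by \citet{shen} also fail to exist for almost every $\theta$.
\end{remark}

\begin{remark}
All our proofs use one explicit Gaussian $\Xi$, whose amplitude may be arbitrarily small. The results can therefore be read as a smoothed analysis. Start from any model in $\Theta$, however degenerate, and perturb its mechanisms slightly at random. The conclusions then hold almost surely on the event that the perturbed model lies in $\Theta$.
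\end{remark}

\subsection{A generic identification result}

Our identifying condition is a quantitative form of completeness. Let $\delta_D$ be the minimum of $\|Bv\|$ over $B\in\{F_0,F_1,G\}$ and over unit vectors $v$ supported on the first $D$ coordinates.

\begin{assumption}[Quantitative completeness]\label{a:quant}
$\delta_D/(\lambda_D+\nu_D)\to\infty$ as $D\to\infty$.
\end{assumption}

For a fixed treatment level $a$, define the observable arrays
\[
M^\circ_{jl}=\frac{\E[I(A=a)\phi_j(Z)\chi_l(W)]}{\alpha_j\beta_l},\qquad
y^\circ_j=\frac{\E[I(A=a)Y\phi_j(Z)]}{\alpha_j},\qquad
r^\circ_l=\frac{\E[\chi_l(W)]}{\beta_l}.
\]

\begin{theorem}\label{thm:id}
For every choice of the scales above, the following statements hold.
\begin{itemize}
\item[(1)] (Genericity) Assumption~\ref{a:quant} holds for almost every $\theta\in\Theta$.
\item[(2)] (Identification) Under Assumptions~\ref{a:causal}--\ref{a:quant},
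\begin{equation}\label{eq:id}
\E[Y(a)]=\lim_{\tau\downarrow0}\ r^{\circ T}\big(M^{\circ T}M^\circ+\tau^2\Id\big)^{-1}M^{\circ T}y^\circ .
\end{equation}
\end{itemize}
\end{theorem}

The right side of \eqref{eq:id} makes no reference to the sample space of $U$, its dimension, or the scales $\lambda,\kappa,\nu$. In Sobolev models, the theorem needs only enough smoothness to make the densities continuous.

\begin{remark}
As with any identifying condition, the conclusion is that models which satisfy the condition and share an observed data law have the same treatment effect. Some condition is necessary, because $\Theta$ contains models in which the proxies are independent of $U$. Assumption~\ref{a:quant} excludes a shy set of models, whereas assuming a bridge function retains only a shy set.
\end{remark}

\section{Optimal rates and inference}\label{sec:est}

\subsection{Upper and lower bounds}

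Let $\PP_n$ denote the empirical mean. For each $a$ and for $j,l\le n$, put
\[
\widehat M_{jl}=\frac{\PP_n\{I(A=a)\phi_j(Z)\chi_l(W)\}}{jl},\qquad
\widehat y_j=\frac{\PP_n\{I(A=a)Y\phi_j(Z)\}}{j},\qquad
\widehat r_l=\frac{\PP_n\{\chi_l(W)\}}{l}.
\]
The estimator is
\begin{equation}\label{eq:est}
\widehat\psi_a=\widehat r^{\,T}\big(\widehat M^T\widehat M+n^{-1}\Id\big)^{-1}\widehat M^T\widehat y,\qquad
\widehat\psi=\widehat\psi_1-\widehat\psi_0 .
\end{equation}
It depends on the bases for $Z$ and $W$ but on none of the five scales. Its behavior is described by
\[
J_n=\min\{J:\alpha_J\beta_J\lambda_J\kappa_J\le n^{-1/2}\},\qquad
\varepsilon_n=\lambda_{J_n}\nu_{J_n}.
\]
We also set $L_n=\min\{L:\max(\alpha_L,\beta_L)\le n^{-1/2}\}$, so that $J_n\le L_n$. When $\alpha$ and $\beta$ are analytic scales, $L_n$ grows like a power of $\log n$. Assumptions~\ref{a:causal}--\ref{a:smooth} are maintained throughout this section, and $n\ge2$.

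\begin{theorem}\label{thm:upper}
For almost every $\theta\in\Theta$, there is $C(\theta)<\infty$ with the following properties.
\begin{itemize}
\item[(1)] $\E_\theta|\widehat\psi-\psi|\le C(\theta)J_n^{20}\varepsilon_n$ for all $n$.
\item[(2)] Keep the law of $(Z,W,A,U)$ and replace the outcome by any $[0,1]$-valued outcome satisfying Assumptions~\ref{a:causal} and~\ref{a:proxy}, with no smoothness condition. Then $\E|\widehat\psi-\psi|\le C(\theta)J_n^{20}\lambda_{J_n}$ for all $n$.
\end{itemize}
\end{theorem}

The next theorem shows that the set of models at which an estimator does appreciably better is shy. The estimator is allowed to know all the bases and scales.

\begin{theorem}\label{thm:lower}
Let $(T_n)$ be any sequence of estimators. For almost every $\theta\in\Theta$,
\[
\liminf_{n\to\infty}P_\theta\big(|T_n-\psi|\le L_n^{-15}\varepsilon_n\big)=0 .
\]
\end{theorem}

\begin{corollary}\label{cor:dim}
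Let $U,Z,W$ have dimensions $d,d_z,d_w$, and put $d_*=\min(d_z,d_w)$ and $d^*=\max(d_z,d_w)$.
\begin{itemize}
\item[(1)] (Analytic models) Suppose that all scales are analytic with the same $\gamma$. Then Theorems~\ref{thm:upper}(1) and~\ref{thm:lower} match up to powers of $\log n$, and
\[
\begin{array}{ll}
\log(\sqrt n\,\varepsilon_n)\asymp(\log n)^{d/d_*}&\text{if }d_*>d,\\[2pt]
\varepsilon_n=n^{-1/3+o(1)}&\text{if }d_*=d<d^*,\\[2pt]
\varepsilon_n\asymp n^{-1/4}&\text{if }d_*=d^*=d,\\[2pt]
\log(1/\varepsilon_n)\asymp(\log n)^{d_*/d}&\text{if }d_*<d .
\end{array}
\]
In every case $\widehat\psi$ is consistent for almost every $\theta$, and no estimator is root-$n$ consistent outside a shy set.
\item[(2)] (Sobolev models) Suppose that all scales are Sobolev with the same order $s$. Then
\[
\varepsilon_n\asymp n^{-1/(2+d/d_z+d/d_w)},
\]
and the bounds in both theorems are within a factor $O(n^{10d^*/s})$ of $\varepsilon_n$.
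\end{itemize}
\end{corollary}

\begin{remark}\label{rem:bounded}
Only Theorem~\ref{thm:lower} uses that $Y$ is binary. The other theorems hold as stated for $Y\in[0,1]$. Moreover, Theorem~\ref{thm:upper}(2) applies to indicators of the outcome, and so recovers the entire counterfactual distribution. In analytic models with $d_*>d$, it gives the rate $n^{-1/4+o(1)}$ for every bounded outcome.
\end{remark}

\subsection{Confidence intervals}

The rate $\varepsilon_n$ depends on the unknown dimension and smoothness of the confounding mechanism. It can be estimated by measuring how costly it is to solve the two empirical bridge equations. For each $a$, define
\[
\widehat H_a^2=1+\min_h\big\{n\|\widehat y-\widehat Mh\|^2+\|h\|^2\big\},\qquad
\widehat Q_a^2=1+\min_q\big\{n\|\widehat r-\widehat M^Tq\|^2+\|q\|^2\big\},
\]
and put $\widehat S=n^{-1/2}(\widehat H_0\widehat Q_0+\widehat H_1\widehat Q_1)$.

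\begin{theorem}\label{thm:ci}
For almost every $\theta\in\Theta$, we have $\widehat S=O_P(J_n^{20}\varepsilon_n)$ and $\varepsilon_n=O_P(J_n^{32}\widehat S)$. If $J_n=n^{o(1)}$, as in analytic models, then for every $c>0$ the interval $\widehat\psi\pm n^c\widehat S$ covers $\psi$ with probability tending to one and has length $O_P(n^{c+o(1)}\varepsilon_n)$.
\end{theorem}

\section{Connection with bridge-based estimators}\label{sec:conn}

Let $\widehat h$ and $\widehat q$ be the minimizers defining $\widehat H_a$ and $\widehat Q_a$. Then $\widehat\psi_a=\widehat r^{\,T}\widehat h=\widehat q^{\,T}\widehat y$. Thus \eqref{eq:est} is both a regularized proximal outcome regression estimator and a regularized proximal inverse probability weighted estimator in the sense of \citet{cui}. It converges even though there are no bridge functions for $\widehat h$ and $\widehat q$ to estimate.

The proofs explain the rate as follows, ignoring powers of $J$. Using about $J$ basis functions, one can construct approximate bridges of norms $\nu_J/(\beta_J\kappa_J)$ and $1/\alpha_J$. Their bias is the product $\lambda_J\nu_J$ of two approximation errors on the latent space, as for a doubly robust estimator. The sampling error is $n^{-1/2}$ times the product of the two norms. These terms balance at $J=J_n$. A proxy of higher dimension has more basis functions of low degree, so $\alpha_J$ or $\beta_J$ decays more slowly and the sampling error is smaller.

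\section{Measured covariates}\label{sec:cov}

Suppose that we also observe $X\in[-1,1]^{d_x}$, with uniform reference measure $dx$, and that Assumptions~\ref{a:causal} and~\ref{a:proxy} hold given $X$. Let $f_a(z,u,x)$ be the joint density of $(Z,A,U,X)$, and define $g$ and $m_a$ conditionally on $X=x$. The parameter is now a map $x\mapsto\theta(x)$. We let it range over any separable Banach space of measurable maps that contains the constant maps and whose norm dominates $\sup_x\|\theta(x)\|$. We impose normalization and uniform positivity as before, and define shyness in the resulting affine space.

For estimation, let $k_n(x',x)$ be the kernel of the orthogonal projection onto polynomials of degree at most $(\log n)^2$ in each coordinate. Insert the factor $k_n(X,x)$ in each empirical mean in Section~\ref{sec:est}, and replace the penalty $n^{-1}$ in \eqref{eq:est} by $n^{-1}(\log n)^{4d_x}$. Call the result $\widehat\psi(x)$ and put $\widehat\psi=\int\widehat\psi(x)\,dx$.

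\begin{theorem}\label{thm:cov}
For almost every $\theta(\cdot)$, the following statements hold.
\begin{itemize}
\item[(1)] The conclusions of Theorem~\ref{thm:nobridge}, Assumption~\ref{a:quant} and Equation~\eqref{eq:id} hold given $X=x$, for almost every $x$.
\item[(2)] If the maps in the parameter space are real analytic on $[-1,1]^{d_x}$, then
\[
\E_\theta|\widehat\psi-\psi|=O\{(\log n)^{2d_x}J_n^{20}\varepsilon_n\}.
\]
\end{itemize}
\end{theorem}

\section{Discussion}\label{sec:disc}

For almost every smooth model, the proximal diagram suffices to identify the average treatment effect, although neither bridge function exists. In analytic models we have determined the optimal rate up to logarithmic factors. The rates give a quantitative reason to collect more proxies than there are confounders, and to avoid coarsening them to the dimension of $U$.

The results have several limitations. First, they are pointwise in $\theta$. They give no uniform guarantee, and they do not determine worst-case rates over classes of bridge functions. Second, the meaning of ``almost every'' depends on the function space and its parametrization. Models with special structure, such as a categorical confounder or linear Gaussian mechanisms, can have bridge functions, and the theory of \citet{cui} then gives stronger conclusions. Third, we have not optimized the powers of $J_n$ and $L_n$. As a result, the Sobolev rate bounds are informative only for large $s$, and Theorem~\ref{thm:ci} does not provide a calibrated procedure for small samples. Finally, with continuous covariates we have proved only the upper bound. Exact Sobolev exponents and calibrated intervals are natural next questions.

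\appendix
\begin{center}\LARGE Appendix\end{center}

\section{Preliminaries}\label{ap:pre}

\subsection{Notation}

We identify a function in $L^2(du)$ with its coefficient sequence in $\ell^2$. Products and quotients of sequences are coordinatewise, and finite vectors are padded with zeros. We write $v_{\le D}$ and $v_{>D}$ for the two parts of $v$, $B_{S,S'}$ for a submatrix, and $[D]$ for $\{1,\dots,D\}$. Norms of matrices are operator norms unless stated otherwise.

Constants $C$ do not depend on $D,J,n,\tau$. They may depend on the bases, the scales, the amplitude $\eta$ below, and an upper bound for $\|\theta\|$. Shifting the index of a scale by a fixed amount changes its value by a bounded factor; we use this without comment.

Put $\bar F_a=F_a\diag(\lambda)$, $\bar G=G\diag(\kappa)$ and $\bar K_a=K_a\diag(\nu)$. The first row $p_a$ of $\bar F_a$ is the joint density of $(A,U)$ at $A=a$, and $p=p_0+p_1$ is the density of $U$. The first row $\mu_a$ of $\bar K_a$ is $\E[Y\mid U,A=a]$. Assumptions~\ref{a:causal}--\ref{a:smooth} give
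\[
M^\circ=\bar F_a\bar G^T,\qquad y^\circ=\bar F_a\mu_a,\qquad r^\circ=\bar Gp,\qquad \psi_a=\ip{p}{\mu_a}.
\]
For $h,q\in\ell^2$, define the latent residuals $\rho=\mu_a-\bar G^Th$ and $\rho'=p-\bar F_a^Tq$. Then
\begin{equation}\label{eq:res}
y^\circ-M^\circ h=\bar F_a\rho,\qquad \psi_a-r^{\circ T}h=\ip{p}{\rho},\qquad r^\circ-M^{\circ T}q=\bar G\rho' .
\end{equation}
The first two quantities have norm at most $C\|\lambda\rho\|$, and the third has norm at most $C\|\kappa\rho'\|$.

For a given $D$, write $|v|_\kappa=\|(v/\kappa)_{\le D}\|+\|v_{>D}\|/\kappa_D$, and define $|v|_\lambda$ likewise. Since $\nu/\kappa$ is nondecreasing,
\begin{equation}\label{eq:basic}
|\mu_a|_\kappa\le C\frac{\nu_D}{\kappa_D},\quad |p|_\lambda\le C,\quad
\|(\bar G^Th)_{>D}\|\le C\kappa_D\|h\|,\quad \|(\bar F_a^Tq)_{>D}\|\le C\lambda_D\|q\| .
\end{equation}

\subsection{The random perturbation}

The sequence $b_k=\lambda_{\lceil k/2\rceil}+\nu_{\lceil k/2\rceil}$ is nonincreasing and square summable. By dominated convergence, there are $k_1<k_2<\cdots$ with $\sum_k\min(b_k,b_{k_i})^2\le4^{-i}$. Put $c_k=\sum_i\min(b_k,b_{k_i})$. Then $(c_k)$ is nonincreasing and square summable, and $c_k\ge ib_k$ for $k\ge k_i$. Hence
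\begin{equation}\label{eq:c}
c_{2D}/(\lambda_D+\nu_D)\to\infty .
\end{equation}

Fix $\eta>0$. Let $\Xi$ vanish at $F_{0,11}$, at $F_{1,11}$ and on the first row of $G$. Let its remaining entries be independent centered Gaussian variables, where an entry in position $(j,k)$ has standard deviation
\[
\eta\Big\{\frac1{jk}+\frac{c_{\max(j,k)}}{\sqrt{\max(j,k)}}\Big\}.
\]
The variances are summable, so $\Xi\in\mathcal A-\mathcal A$ almost surely.

From now on $\theta=\theta^\circ+\Xi$, where $\theta^\circ\in\mathcal A$ is arbitrary. Each exceptional set below is Borel, being either a countable union of closed sets or described by countably many inequalities between Borel functions. To prove that such a set is shy, it suffices to show that it has probability zero.

\subsection{Two lemmas}

Bounds of the following type are known \citep{sankar,burgisser}. We include a proof of the form we need.

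\begin{lemma}\label{lem:rm}
Let $B$ be an $N\times D$ matrix, $N\ge D$, with independent Gaussian entries of arbitrary means and standard deviations at least $\sigma>0$.
\begin{itemize}
\item[(a)] For $t>0$, $\Pr\{\smin(B)\le\sigma t\}\le D(t\sqrt D)^{N-D+1}$.
\item[(b)] If $N\ge D+6$, then $\E\,\smin(B)^{-6}\le7D^4\sigma^{-6}$.
\item[(c)] If $N=2D-1$, then $\Pr\{\smin(B)\le\sigma\sqrt D/20\}\le2^{-D}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write each entry as an $N(0,\sigma^2)$ variable plus an independent remainder. After conditioning on the remainders and rescaling, all variances equal one.

For a fixed unit vector $v$, the quantity $d(v)=\{v^T(B^TB)^{-1}v\}^{-1/2}$ is the distance from $Bv$ to the subspace $B(v^\perp)$. The vector $Bv$ is independent of the restriction of $B$ to $v^\perp$. Given that restriction, $d(v)^2$ is noncentral chi-squared with $N-D+1$ degrees of freedom, so it stochastically dominates $\chi^2_{N-D+1}$. In particular, $\Pr\{d(v)\le t\}\le t^{N-D+1}$.

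Since $\smin(B)^{-2}\le\mathrm{tr}\,(B^TB)^{-1}$, the event $\smin(B)\le t$ forces $d(v)\le t\sqrt D$ for some coordinate vector $v$. This proves (a).

For (b), the variable $V=\{\sqrt D\,\smin(B)\}^{-1}$ satisfies $\Pr(V\ge t)\le Dt^{-7}$ for $t\ge1$. Hence $\E V^6\le1+6D$.

For (c), take a $1$-net of the unit sphere with at most $3^D$ points. Some net point $v$ has inner product at least $1/2$ with the last right singular vector of $B$, and then $d(v)\le2\smin(B)$. By the Chernoff bound, the probability in (c) is at most
\[
3^D\Pr(\chi^2_D\le D/100)\le3^D(e/100)^{D/2}\le2^{-D}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ridge}
Let $M,\widehat M$ be bounded operators on $\ell^2$ and let $y,r,\widehat y,\widehat r\in\ell^2$. Put $\Delta=\|\widehat M-M\|+\|\widehat y-y\|+\|\widehat r-r\|$. Suppose that $\tau>0$, $H,Q\ge1$ and $h,q\in\ell^2$ satisfy
\[
\|h\|\le H,\quad\|q\|\le Q,\quad\|y-Mh\|\le\tau H,\quad\|r-M^Tq\|\le\tau Q,\quad|r^Th-\psi_a|\le\tau HQ .
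\]
Then $\widehat h=(\widehat M^T\widehat M+\tau^2\Id)^{-1}\widehat M^T\widehat y$ satisfies $|\widehat r^{\,T}\widehat h-\psi_a|\le9\tau HQ(1+\Delta/\tau)^2$.
\end{lemma}

\begin{proof}
Put $t=1+\Delta/\tau$. We have $\|\widehat y-\widehat Mh\|\le\tau Ht$. Since $\widehat h$ minimizes the penalized criterion,
\begin{equation}\label{eq:crit}
\|\widehat y-\widehat M\widehat h\|^2+\tau^2\|\widehat h\|^2\le2\tau^2H^2t^2 .
\end{equation}
Thus $\|\widehat h\|\le2Ht$ and $\|y-M\widehat h\|\le2\tau Ht+2\Delta Ht=2\tau Ht^2$. Now write
\[
\widehat r^{\,T}\widehat h-\psi_a=(\widehat r-r)^T\widehat h+(r-M^Tq)^T(\widehat h-h)+q^T\{(y-Mh)-(y-M\widehat h)\}+(r^Th-\psi_a).
\]
The four terms are bounded in absolute value by $2$, $3$, $3$ and $1$ times $\tau HQt^2$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:nobridge} and~\ref{thm:id}}\label{ap:id}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
(1) Apply Lemma~\ref{lem:rm}(c) to rows $2,\dots,2D$ and columns $1,\dots,D$ of each of $F_0,F_1,G$, with $\sigma=\eta c_{2D}/\sqrt{2D}$. By the Borel--Cantelli lemma, almost surely $\delta_D\ge\eta c_{2D}/30$ for all large $D$. The claim follows from \eqref{eq:c}.

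(2) For small $\tau$, let $D$ be the least integer with $\lambda_D\kappa_D\le\tau$. Then $\tau\le C\lambda_D\kappa_D$, and $D\to\infty$ as $\tau\downarrow0$. Note that $0<\delta_D\le C$. By the definition of $\delta_D$ and \eqref{eq:basic}, there are $h$ and $q$ whose latent residuals satisfy $\rho_{\le D}=\rho'_{\le D}=0$, with
\[
\|h\|\le C\nu_D/(\kappa_D\delta_D),\qquad \|q\|\le C/\delta_D .
\]
Using \eqref{eq:basic} again, we obtain $\|\lambda\rho\|\le C\lambda_D\nu_D/\delta_D$ and $\|\kappa\rho'\|\le C\kappa_D\lambda_D/\delta_D$.

By \eqref{eq:res}, Lemma~\ref{lem:ridge} applies to $(M^\circ,y^\circ,r^\circ)$ with $\Delta=0$, $H=C\nu_D/(\kappa_D\delta_D)$ and $Q=C/\delta_D$. The expression under the limit in \eqref{eq:id} therefore differs from $\psi_a$ by at most $C\lambda_D\nu_D/\delta_D^2$. This tends to zero by Assumption~\ref{a:quant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nobridge}]
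By Theorem~\ref{thm:id}(1), we may suppose that Assumption~\ref{a:quant} holds.

(1) If $\bar F_av=0$, then $\delta_D\|(\lambda v)_{\le D}\|\le C\lambda_D\|v\|$ for every $D$, so $v=0$. Because $\kappa\le\nu$, the same argument shows that $\bar G$ is injective. The equality $\E[v(U)\mid Z,A=a]=0$ says that $\bar F_av=0$. The equality $\E[v(U)\mid W,A=a]=0$ says that $\bar G$ annihilates the function $u\mapsto p_a(u)v(u)$. Since $p_a$ is bounded above and away from zero, both proxies are complete.

(2) Suppose that an integrable $h$ solves \eqref{eq:h}, and put $v_l=\beta_l\int h\chi_l\,dw$. Then $v\in\ell^2$ by Minkowski's inequality and the definition of a scale, and $\E[h(W)\mid U]=\bar G^Tv$. Injectivity of $\bar F_a$ gives $\mu_a/\kappa=G^Tv$.

Similarly, \eqref{eq:q} says that $\bar G(\bar F_a^Tv-p)=0$, where now $v_j=\alpha_j\int q\phi_j\,dz$. Injectivity of $\bar G$ gives $p/\lambda=F_a^Tv$.

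In both cases a sequence $\xi$ lies in the range of a Hilbert--Schmidt operator $B$. Given $B$, the coordinates $\xi_k$, $k\ge2$, are independent Gaussian variables with standard deviations at least $\eta/k$. Their randomness comes from the first row of $K_a$ in the first case and of $F_{1-a}$ in the second.

Fix an integer $N$ and consider the set of $\theta$ for which $\xi=Bv$ for some $\|v\|\le N$. This set is closed, by weak compactness of the ball. Let $V_D$ be the span of the leading $D$ left singular vectors of $B$. On this set,
\[
\mathrm{dist}(\xi,V_D)\le N\sigma_{D+1}(B)=o(D^{-1/2}),
\]
because the singular values are nonincreasing and square summable. Now restrict $\xi$ and $V_D$ to coordinates $2,\dots,2D+1$, which cannot increase the distance. The restricted subspace has codimension at least $D$. Given $B$, the restricted distance therefore stochastically dominates $\eta(2D+1)^{-1}(\chi^2_D)^{1/2}$. This exceeds $\eta D^{-1/2}/4$ with probability tending to one. Hence the set has probability zero, and so does its union over $N$.
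\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{ap:upper}

The main step is to construct approximate bridges that use about $J$ basis functions and satisfy the first $J$ observed moment equations exactly. Fix $a$ and $J\ge2$. Write $F=F_a$, $D=J+8$ and $\cI=\{2,\dots,D+7\}$.

\begin{lemma}\label{lem:approx}
There is a Borel function $\omega_J\ge1$ of $(F,G)$ with $\E\,\omega_J^6\le C_\eta J^{16}$, where $C_\eta$ depends only on $\eta$, for which the following holds almost surely. For every $v\in\ell^2$ there is $h$ supported on $\cI$ such that $\rho=v-\bar G^Th$ satisfies
\[
\|h\|\le C\omega_J^2|v|_\kappa,\qquad \rho_D=0,\qquad(\bar F\rho)_{\le J}=0,\qquad\|\lambda\rho\|\le C\omega_J^3\lambda_D\kappa_D|v|_\kappa .
\]
The same statement holds with $(F,\lambda)$ and $(G,\kappa)$ interchanged.
\end{lemma}

\begin{proof}
We define four matrices $B_1,\dots,B_4$ and put $\omega_J=1+\sum_{i=1}^4\smin(B_i)^{-1}$. First let
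\[
B_1=(F_{[J],\{2,\dots,D-1\}})^T,\qquad B_2=(G_{\{2,\dots,J\},\{2,\dots,D-1\}})^T .
\]
Padding the pseudoinverse of $B_1^T$ with zeros gives a right inverse $R_F$ of $F_{[J],[D]}$. For $G_{[J],[D]}$, the first equation determines the first coordinate, and the remaining equations are solved using the pseudoinverse of $B_2^T$. This gives a right inverse $R_G$. Both right inverses have last row zero and norm at most $C\omega_J$.

Define $T:\ell^2\to\mathbb R^D$ by
\[
T\rho=\rho_{\le D}+\big\{R_FF_{[J],>D}(\lambda\rho)_{>D}\big\}/\lambda_{\le D}.
\]
The second term has norm at most $C\omega_J\|\rho_{>D}\|$, since $\lambda$ is nonincreasing. If $T\rho=0$, then $(\lambda\rho)_{\le D}=-R_FF_{[J],>D}(\lambda\rho)_{>D}$, and hence
\begin{equation}\label{eq:ker}
\rho_D=0,\qquad(\bar F\rho)_{\le J}=0,\qquad\|\lambda\rho\|\le C\omega_J\lambda_D\|\rho_{>D}\| .
\end{equation}

Let $B_3$ be the $|\cI|\times D$ matrix such that $B_3^Th=(T\bar G^Th)/\kappa_{\le D}$ for $h$ supported on $\cI$. It equals $G_{\cI,[D]}$ plus a matrix determined by $F$ and $G_{\cI,>D}$. Given the latter two arrays, $B_3$ thus has independent Gaussian entries.

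Let $h$ be the minimum norm solution of $B_3^Th=(Tv)/\kappa_{\le D}$. The right side has norm at most $C\omega_J|v|_\kappa$, so $\|h\|\le C\omega_J^2|v|_\kappa$. By construction $T\rho=0$, and \eqref{eq:basic} gives $\|\rho_{>D}\|\le C\omega_J^2\kappa_D|v|_\kappa$. The conclusions follow from \eqref{eq:ker}. Interchanging the two sides defines $B_4$ and proves the symmetric statement.

Each $B_i$ has at least six more rows than columns. Its entries are independent Gaussian variables, conditionally so for $i=3,4$, with standard deviations at least $\eta/(J+15)^2$. Lemma~\ref{lem:rm}(b) gives the moment bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The series $\sum_JJ^{-18}\omega_J^6$ has finite expectation. Thus, almost surely,
\begin{equation}\label{eq:omega}
\sup_{J\ge2}\omega_J/J^3<\infty .
\end{equation}

Define $M_{jl}=\alpha_j\beta_lM^\circ_{jl}/(jl)$, $y_j=\alpha_jy^\circ_j/j$ and $r_l=\beta_lr^\circ_l/l$ for all $j,l$. These are the population versions of $\widehat M,\widehat y,\widehat r$. For $0<\tau<1$, let $J$ be the least integer with $\alpha_J\beta_J\lambda_J\kappa_J\le\tau$. Then $J\ge2$ and
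\begin{equation}\label{eq:tau}
\alpha_J\beta_J\lambda_J\kappa_J\le\tau\le C\alpha_J\beta_J\lambda_J\kappa_J .
\end{equation}

Apply Lemma~\ref{lem:approx} to $v=\mu_a$ to obtain $h$, and its symmetric form to $v=p$ to obtain $q$. Put $h'_l=lh_l/\beta_l$ and $q'_j=jq_j/\alpha_j$. By \eqref{eq:res}, the $j$th coordinate of $y-Mh'$ is $\alpha_j(\bar F\rho)_j/j$, which vanishes for $j\le J$. Likewise, the first $J$ coordinates of $r-M^Tq'$ vanish. Therefore
\begin{align*}
\|h'\|&\le CJ\omega_J^2\nu_J/(\beta_J\kappa_J),&\|y-Mh'\|&\le C\omega_J^3\alpha_J\lambda_J\nu_J,\\
\|q'\|&\le CJ\omega_J^2/\alpha_J,&\|r-M^Tq'\|&\le C\omega_J^3\beta_J\lambda_J\kappa_J,
\end{align*}
and $|r^Th'-\psi_a|\le C\omega_J^3\lambda_J\nu_J$. By \eqref{eq:tau}, Lemma~\ref{lem:ridge} applies with
\begin{equation}\label{eq:HQ}
H=CJ\omega_J^3\nu_J/(\beta_J\kappa_J),\qquad Q=CJ\omega_J^3/\alpha_J .
\end{equation}
The ridge estimator with penalty $\tau^2$ consequently satisfies
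\begin{equation}\label{eq:main}
|\widehat\psi_a-\psi_a|\le CJ^2\omega_J^6\lambda_J\nu_J(1+\Delta/\tau)^2 .
\end{equation}

Now fix $\theta\in\Theta$ satisfying \eqref{eq:omega} for both $a$, and take $\tau=n^{-1/2}$. The density of $(Z,W)$ is bounded, so $\mathrm{Var}(\widehat M_{jl})\le C/(nj^2l^2)$, with analogous bounds for $\widehat y_j$ and $\widehat r_l$. Omitting indices above $n$ changes each population array by at most $C/n$ in Hilbert--Schmidt norm. Hence $\E_\theta\Delta^2\le C/n$. Part (1) follows from \eqref{eq:omega} and \eqref{eq:main}.

For part (2), note that $\omega_J$ does not depend on the outcome mechanism. For any $[0,1]$-valued outcome, $\|\mu_a\|\le1$ and so $|\mu_a|_\kappa\le2/\kappa_D$. The same proof applies with $\nu_J$ replaced by $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

We change the basis of the latent space in the control arm. The change moves $\psi$, while nearly preserving both the law of the sample and the law of the random parameter $\theta$.

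Write $J=J_n$, $L=L_n$ and, in this section, $D=J+2$. Then $D\le2L$ and $L\to\infty$. Constants here may depend on $\theta^\circ$, but dependence on $\|\theta\|$ is shown explicitly.

\medskip\noindent\emph{Step 1: The transformation.}
Choose a unit vector $b\in\mathbb R^D$ annihilated by the first $D-1$ rows of $G$, as a Borel function of those rows. The first row forces $b_1=0$. Choose a unit vector $b'\in\mathbb R^D$ with $b'_1=0$ that is annihilated by the first $J$ rows of $F_1$, as a Borel function of $F_1$. For $0\le s\le L^{-4}$, put
\[
v=b/\kappa,\qquad\zeta=b'/\lambda,\qquad t=s\lambda_D\kappa_D,\qquad t'=t/(1+t\ip v\zeta).
\]
Since $|t\ip v\zeta|\le s$, we have $0\le t'\le2t$. Define $\theta^s$ by keeping $F_1$ and $K_1$ fixed and mapping
\[
\xi\mapsto\xi+t\ip\zeta\xi v\quad\text{for each row $\xi$ of }\bar F_0,\qquad
\xi\mapsto\xi-t'\ip v\xi\zeta\quad\text{for each row $\xi$ of }\bar G,\ \bar K_0 .
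\]
Because $t-t'-tt'\ip v\zeta=0$, the products $\bar F_0\bar G^T$ and $\bar F_0\bar K_0^T$ are unchanged.

In terms of $F_0,G,K_0$, each row is multiplied by a matrix $\Id+E$, where $E$ acts on the first $D$ coordinates and $\|E\|\le2s$. For $F_0$ and $G$ this is immediate. For $K_0$ it follows from
\[
t'\,\|\nu b/\kappa\|\,\|b'/(\lambda\nu)\|\le2t\,(\nu_D/\kappa_D)/(\lambda_D\nu_D)=2s .
\]

Let $\Phi_s\theta$ be obtained by making these changes only in rows $1,\dots,L$. The entry $F_{0,11}$ and the first $D-1$ rows of $G$ do not change, so $\Phi_s\theta\in\mathcal A$.

\medskip\noindent\emph{Step 2: The law of the parameter changes little.}
Condition on $F_1$, $K_1$, the first $D-1$ rows of $G$, and all entries outside $[L]\times[D]$. This fixes $b$ and $b'$. At most $6L^2$ independent Gaussian coordinates remain, with standard deviations between $\eta/(2L^2)$ and $C$. The map $\Phi_s$ acts linearly on these coordinates and fixes all others.

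After standardization, the map has the form $\xi\mapsto(\Id+E')\xi+\xi_0$ with $\|E'\|+\|\xi_0\|\le CsL^2$. Let $\sigma_i$ be the singular values of $\Id+E'$. For large $n$, the Kullback--Leibler divergence of the transformed law from the standard Gaussian law is
\[
\tfrac12\|\xi_0\|^2+\tfrac12\sum_i(\sigma_i^2-1-2\log\sigma_i)\le Cs^2L^6 .
\]
By Pinsker's inequality, the laws of $\Phi_s\theta$ and $\theta$ are within $C/L$ in total variation.

\medskip\noindent\emph{Step 3: The law of the data changes little.}
Let $o_\theta$ be the density of one observation. In the basis $(\phi_j\chi_l)$, its coefficient arrays at $(A,Y)=(a,1)$ and $(a,0)$ are
\[
\diag(\alpha)\bar F_a\bar K_a^T\diag(\beta)\qquad\text{and}\qquad\diag(\alpha)\bar F_a(\bar G-\bar K_a)^T\diag(\beta).
\]
These formulas define $o_\theta\in L^2$ for every $\theta\in\mathcal A$.

In passing from $\theta$ to $\theta^s$, only the product $\bar F_1\bar G^T$ changes, and it changes by $-t'(F_1b')(Gb)^T$. The first $J$ coordinates of both $F_1b'$ and $Gb$ vanish. Hence
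\[
\|o_{\theta^s}-o_\theta\|\le2s\,\alpha_J\beta_J\lambda_J\kappa_J\|\theta\|^2\le2s\|\theta\|^2n^{-1/2}.
\]
The parameters $\theta^s$ and $\Phi_s\theta$ differ by at most $2s\|\theta\|$, and only in rows beyond $L$. In $o_\theta$, those rows are multiplied by a factor $\alpha_j$ or $\beta_l$ of at most $n^{-1/2}$. It follows that
\begin{equation}\label{eq:close}
\|o_{\Phi_s\theta}-o_\theta\|\le Cs\|\theta\|^2n^{-1/2}.
\end{equation}

\medskip\noindent\emph{Step 4: The treatment effect moves.}
Extend $\psi$ to $\mathcal A$ by $\psi(\theta)=\ip{p_0+p_1}{\mu_1-\mu_0}$. The terms $\ip{p_0}{\mu_0}$ and $\ip{p_1}{\mu_1}$ are unchanged by $\Phi_s$. So is $\ip{p_1}{\mu_0}$, because $\ip{p_1}\zeta=(F_1b')_1=0$. Thus
\begin{equation}\label{eq:move}
\psi(\Phi_s\theta)-\psi(\theta)=s\lambda_D\kappa_D\ip\zeta{p_0}\ip v{\mu_1}.
\end{equation}
Let $\mathcal E_n$ be the event
\[
\|\theta\|\le L,\qquad|\ip\zeta{p_0}|\ge L^{-2},\qquad|\ip v{\mu_1}|\ge L^{-7}\nu_D/\kappa_D .
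\]
We claim that $\Pr(\mathcal E_n)\to1$. The first condition is clear. Given $F_1$, the variable $\ip\zeta{p_0}=\sum_{k=2}^Db'_kF_{0,1k}$ is Gaussian with standard deviation at least $\eta/D$. This handles the second condition.

For the third, let $B$ be the square submatrix of $G$ with rows and columns $2,\dots,D-1$. Lemma~\ref{lem:rm}(a) shows that $\smin(B)\ge\eta L^{-4}/4$ except with probability at most $L^{-1/2}$. The equations defining $b$ give $1\le|b_D|\{1+\|\theta\|/\smin(B)\}$. Hence $|b_D|\ge L^{-5}/C$ with probability tending to one. Given $G$, the variable $\ip v{\mu_1}$ is Gaussian with standard deviation at least $\eta|b_D|\nu_D/(D\kappa_D)$. The claim follows.

Put $s_i=iL^{-5}$ for $i=1,\dots,L$. On $\mathcal E_n$, Equation~\eqref{eq:move} shows that the numbers $\psi(\Phi_{s_i}\theta)$ are separated by at least $L^{-14}\lambda_D\nu_D$. For large $n$, this exceeds $2L^{-15}\varepsilon_n$.

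\medskip\noindent\emph{Step 5: Conclusion.}
Let $\Theta_N$ be the subset of $\Theta$ on which $f_a$, $m_a$ and $g-m_a$ are at least $1/N$. Define
\[
\pi_n(\theta)=P_\theta\big(|T_n-\psi(\theta)|\le L^{-15}\varepsilon_n\big)\quad\text{for }\theta\in\Theta_N,
\]
and put $\pi_n=0$ elsewhere. On $\Theta_N$ we have $o_\theta\ge N^{-2}$. By Pinsker's inequality and the chi-squared bound on Kullback--Leibler divergence, the sample laws at $\theta',\theta''\in\Theta_N$ are within $N\sqrt n\|o_{\theta'}-o_{\theta''}\|$ in total variation.

On $\mathcal E_n$, consider those $\Phi_{s_i}\theta$ that belong to $\Theta_N$. By \eqref{eq:close}, their sample laws are within $CNL^{-2}$ of one another. By Step 4, the events defining $\pi_n(\Phi_{s_i}\theta)$ are disjoint. Therefore
\[
\sum_{i=1}^L\pi_n(\Phi_{s_i}\theta)\le1+CN/L\qquad\text{on }\mathcal E_n .
\]
Combining this with Step 2 gives
\[
\E\,\pi_n(\theta)\le\frac1L\sum_{i=1}^L\E\,\pi_n(\Phi_{s_i}\theta)+\frac CL
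\le\Pr(\mathcal E_n^c)+\frac{1+CN/L}{L}+\frac CL\longrightarrow0 .
\]
By Fatou's lemma, $\liminf_n\pi_n(\theta)=0$ almost surely. Since $\Theta=\bigcup_N\Theta_N$ and $\theta^\circ$ was arbitrary, the exceptional set is shy.\qed

\section{Proof of Corollary~\ref{cor:dim}}

(1) In dimension $d$ there are $\binom{N+d}{d}$ basis polynomials of degree at most $N$. Hence $\deg e_k=(d!\,k)^{1/d}+O(1)$, and $L_n\asymp(\log n)^{d^*}$. With $J=J_n$, Equation~\eqref{eq:tau} gives
\begin{align*}
\gamma\big\{(d_z!J)^{1/d_z}+(d_w!J)^{1/d_w}+2(d!J)^{1/d}\big\}&=\tfrac12\log n+O(1),\\
2\gamma(d!J)^{1/d}&=\log(1/\varepsilon_n)+O(1).
\end{align*}
Thus $J\asymp(\log n)^{\min(d,d_*)}$, and the four formulas follow by comparing the two lines. In each case $J_n^{20}\varepsilon_n\to0$ and $\sqrt n\,L_n^{-15}\varepsilon_n\to\infty$. The last assertion then follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}.

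(2) Here $J_n^{s(1/d_z+1/d_w+2/d)}\asymp\sqrt n$, $\varepsilon_n=J_n^{-2s/d}$ and $J_n\le L_n\asymp n^{d^*/(2s)}$.\qed

\section{Proof of Theorem~\ref{thm:ci}}

We use the notation of Appendix~\ref{ap:upper}, so that $D=J+8$. With $\tau=n^{-1/2}$ we have $\Delta/\tau=O_P(1)$. Inequality~\eqref{eq:crit} gives $\widehat H_a\le2H(1+\Delta/\tau)$, and symmetrically $\widehat Q_a\le2Q(1+\Delta/\tau)$. Together with \eqref{eq:omega}--\eqref{eq:HQ}, this proves $\widehat S=O_P(J_n^{20}\varepsilon_n)$.

For the reverse bound, we construct for each $J$ a moment equation that no vector of small norm can satisfy. Let $b\in\mathbb R^D$ be the $D$th coordinate vector minus $R_GG_{[J],\{D\}}$. Then $b_D=1$, $(Gb)_{\le J}=0$ and $\|b\|\le C\omega_J$. The vector $v=\lambda_D\kappa_Db/\kappa$ satisfies
\[
v_D=\lambda_D,\qquad|v|_\lambda\le C\omega_J,\qquad(\bar Gv)_{\le J}=0,\qquad\|\bar Gv\|\le C\omega_J\lambda_D\kappa_D .
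\]
The symmetric form of Lemma~\ref{lem:approx} yields $q$ supported on $\cI$, a Borel function of $(F,G)$, with
\[
\|q\|\le C\omega_J^3,\qquad(\bar F^Tq)_D=\lambda_D,\qquad(M^{\circ T}q)_{\le J}=0,\qquad\|M^{\circ T}q\|\le C\omega_J^4\lambda_D\kappa_D .
\]
Given $(F,G)$, the variable $q^Ty^\circ=\ip{\bar F^Tq}{\mu_a}$ is Gaussian with standard deviation at least $\eta\lambda_D\nu_D/D$. The event $|q^Ty^\circ|\le J^{-3}\lambda_J\nu_J$ thus has probability $O(J^{-2})$. Almost surely it occurs for only finitely many $J$.

Now take $J=J_n$ and put $q'_j=jq_j/\alpha_j$. Then $q'^Ty=q^Ty^\circ$, $\|q'\|\le CJ\omega_J^3/\alpha_J$ and $\|M^Tq'\|\le C\omega_J^4\tau/\alpha_J$. Also $\|\widehat h\|\le\widehat H_a$ and $\|y-M\widehat h\|\le(\tau+\Delta)\widehat H_a$. For large $n$, it follows that
\[
J^{-3}\lambda_J\nu_J\le\|q'\|\,\|y-M\widehat h\|+\|M^Tq'\|\,\|\widehat h\|
\le CJ\omega_J^4\frac\tau{\alpha_J}\Big(1+\frac\Delta\tau\Big)\widehat H_a .
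\]
By \eqref{eq:omega} and \eqref{eq:tau}, $\nu_J/(\beta_J\kappa_J)=O_P(J^{16}\widehat H_a)$.

Interchanging the two sides gives $h$ with $(\bar G^Th)_D=\kappa_D$ and the analogous bounds. Given $(F_a,G)$, the variable $h^Tr^\circ=\ip{\bar G^Th}{p}$ is Gaussian with standard deviation at least $\eta\kappa_D\lambda_D/D$, through the entry $F_{1-a,1D}$. The same argument gives $1/\alpha_J=O_P(J^{16}\widehat Q_a)$. Therefore
\[
\varepsilon_n\le\tau\nu_J/(\alpha_J\beta_J\kappa_J)=O_P(J_n^{32}\widehat S).
\]
By Theorem~\ref{thm:upper}, $|\widehat\psi-\psi|=O_P(J_n^{52}\widehat S)$. The statements about the interval follow.\qed

\section{Proof of Theorem~\ref{thm:cov}}

Perturb the parameter by the constant map $\Xi$, so that $\theta(x)=\theta^\circ(x)+\Xi$ for all $x$. The arguments in Appendices~\ref{ap:id} and~\ref{ap:upper} do not use the normalization $F_{0,11}+F_{1,11}=1$, so they apply at each fixed $x$.

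(1) By Fubini's theorem, almost surely the conclusions of Appendix~\ref{ap:id} hold for almost every $x$. Passing to the conditional law given $X=x$ divides $F_0(x)$ and $F_1(x)$ by a positive number. This affects neither Assumption~\ref{a:quant} nor the solvability of the bridge equations.

(2) Let $M(x),y(x),r(x)$ and $\psi_a(x)=\ip{p(x)}{\mu_a(x)}$ be computed from $\theta(x)$. Then $\psi_a=\int\psi_a(x)\,dx$. The arrays $M,y,r$ are bounded quadratic functions of $\theta(x)$, and so are real analytic maps into Hilbert spaces. Their Legendre expansions converge uniformly at a geometric rate. The bias of their estimators is therefore $O(1/n)$, uniformly in $x$.

The total variance of the entries is at most $Ck_n(x,x)/n$, and $k_n(x,x)\le\{1+(\log n)^2\}^{2d_x}$. Thus $\sup_x\E_\theta\Delta(x)^2=O(\tau^2)$ for $\tau=n^{-1/2}(\log n)^{2d_x}$.

By Lemma~\ref{lem:approx} and Fubini's theorem, $\sum_JJ^{-18}\int\omega_J(x)^6dx$ is finite almost surely. For large $n$, let $J\le J_n$ correspond to $\tau$ as in \eqref{eq:tau}. Integrating \eqref{eq:main} over $x$ gives $\E_\theta|\widehat\psi-\psi|=O(J^{20}\lambda_J\nu_J)$. Finally, since $\nu/(\alpha\beta\kappa)$ is nondecreasing,
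\[
\lambda_J\nu_J\le\frac{\tau\nu_J}{\alpha_J\beta_J\kappa_J}\le\frac{\tau\nu_{J_n}}{\alpha_{J_n}\beta_{J_n}\kappa_{J_n}}\le C\sqrt n\,\tau\varepsilon_n .
\]
This completes the proof.\qed

\begin{thebibliography}{99}

\bibitem[Andrews(2017)]{andrews}
Andrews, D. W. K. (2017), ``Examples of $L^2$-complete and boundedly-complete distributions,'' \emph{Journal of Econometrics}, 199, 213--220.

\bibitem[Bennett et al.(2022)]{bennett}
Bennett, A., Kallus, N., Mao, X., Newey, W., Syrgkanis, V., and Uehara, M. (2022), ``Inference on strongly identified functionals of weakly identified functions,'' arXiv:2208.08291.

\bibitem[B\"urgisser and Cucker(2010)]{burgisser}
B\"urgisser, P. and Cucker, F. (2010), ``Smoothed analysis of Moore--Penrose inversion,'' \emph{SIAM Journal on Matrix Analysis and Applications}, 31, 2769--2783.

\bibitem[Chen et al.(2014)]{chen}
Chen, X., Chernozhukov, V., Lee, S., and Newey, W. K. (2014), ``Local identification of nonparametric and semiparametric models,'' \emph{Econometrica}, 82, 785--809.

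\bibitem[Christensen(1972)]{christensen}
Christensen, J. P. R. (1972), ``On sets of Haar measure zero in abelian Polish groups,'' \emph{Israel Journal of Mathematics}, 13, 255--260.

\bibitem[Cui et al.(2024)]{cui}
Cui, Y., Pu, H., Shi, X., Miao, W., and Tchetgen Tchetgen, E. (2024), ``Semiparametric proximal causal inference,'' \emph{Journal of the American Statistical Association}, 119, 1348--1359.

\bibitem[Deaner(2018)]{deaner}
Deaner, B. (2018), ``Proxy controls and panel data,'' arXiv:1810.00283.

\bibitem[Fraysse(2009)]{fraysse}
Fraysse, A. (2009), ``Why minimax is not that pessimistic,'' arXiv:0902.3311.

\bibitem[Ghassami et al.(2022)]{ghassami}
Ghassami, A., Ying, A., Shpitser, I., and Tchetgen Tchetgen, E. (2022), ``Minimax kernel machine learning for a class of doubly robust functionals with application to proximal causal inference,'' \emph{International Conference on Artificial Intelligence and Statistics}, 7210--7239.

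\bibitem[Hu and Schennach(2008)]{hu}
Hu, Y. and Schennach, S. M. (2008), ``Instrumental variable treatment of nonclassical measurement error models,'' \emph{Econometrica}, 76, 195--216.

\bibitem[Hunt et al.(1992)]{hunt}
Hunt, B. R., Sauer, T., and Yorke, J. A. (1992), ``Prevalence: a translation-invariant `almost every' on infinite-dimensional spaces,'' \emph{Bulletin of the American Mathematical Society}, 27, 217--238.

\bibitem[Kallus et al.(2021)]{kallus}
Kallus, N., Mao, X., and Uehara, M. (2021), ``Causal inference under unmeasured confounding with negative controls: A minimax learning approach,'' arXiv:2103.14029.

\bibitem[Kuroki and Pearl(2014)]{kuroki}
Kuroki, M. and Pearl, J. (2014), ``Measurement bias and effect restoration in causal inference,'' \emph{Biometrika}, 101, 423--437.

\bibitem[Le Cam(1953)]{lecam}
Le Cam, L. (1953), ``On some asymptotic properties of maximum likelihood estimates and related Bayes' estimates,'' \emph{University of California Publications in Statistics}, 1, 277--330.

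\bibitem[Mastouri et al.(2021)]{mastouri}
Mastouri, A., Zhu, Y., Gultchin, L., Korba, A., Silva, R., Kusner, M., Gretton, A., and Muandet, K. (2021), ``Proximal causal learning with kernels: Two-stage estimation and moment restriction,'' \emph{International Conference on Machine Learning}, 7512--7523.

\bibitem[Miao et al.(2018)]{miao}
Miao, W., Geng, Z., and Tchetgen Tchetgen, E. J. (2018), ``Identifying causal effects with proxy variables of an unmeasured confounder,'' \emph{Biometrika}, 105, 987--993.

\bibitem[Sankar et al.(2006)]{sankar}
Sankar, A., Spielman, D. A., and Teng, S.-H. (2006), ``Smoothed analysis of the condition numbers and growth factors of matrices,'' \emph{SIAM Journal on Matrix Analysis and Applications}, 28, 446--476.

\bibitem[Shen et al.(2026)]{shen}
Shen, Z., Kallus, N., Meunier, D., Zenati, H., Gretton, A., and Bibaut, A. (2026), ``Nonparametric instrumental variable analysis without structural equations: Debiased inference on functionals of inverse problems with no solutions,'' arXiv:2604.24660.

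\end{thebibliography}
\end{document}
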